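\documentclass[reqno,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

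\title{Free energy fluctuations of the spherical Sherrington--Kirkpatrick model\\ with any number of spin components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik and Lee proved that the free energy of the spherical Sherrington--Kirkpatrick model has Gaussian fluctuations at high temperature and Tracy--Widom fluctuations at low temperature. We extend this theorem to spins with $k$ components, for every $k=k(N)$ and at every temperature, critical temperatures included. For $k=o(N)$ the fluctuation is the sum of two independent terms. One is Gaussian. The other is present only below the critical temperature; it is the sum of the first $k$ Airy points if $k$ is fixed, and is Gaussian if $k\to\infty$. For $k$ proportional to $N$ the fluctuation is Gaussian at all temperatures, with an explicit variance. All moments converge, and the disorder need not be Gaussian.
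\end{abstract}

\section{Introduction}

The spherical Sherrington--Kirkpatrick (SSK) model with $k$-component spins has the Hamiltonian
\beq
H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j=1}^N J_{ij}\,\sigma_i\cdot\sigma_j,
\qquad \sigma_i\in\R^k,\qquad \sum_{i=1}^N\sigma_i\sigma_i^T=NI_k .
\eeq
Here $1\le k\le N$, and $k$ may depend on $N$. If $\omega_{N,k}$ is the rotation invariant probability measure on these configurations, the free energy at inverse temperature $\beta$ is
\beq
F_N=\frac1N\log Z_N,\qquad Z_N=\int e^{\beta H_N(\sigma)}\dd\omega_{N,k}(\sigma).
\eeq
The matrix $J$ is real and symmetric. We assume throughout that the $J_{ij}$, $i\le j$, are independent and centered, that each of their moments is bounded uniformly in $i,j,N$, and that
\beq\label{moments}
\E J_{ij}^2=1,\quad \E J_{ij}^4=W_4\quad(i<j),\qquad \E J_{ii}^2=w_2
\eeq
for constants $W_4\ge1$ and $w_2\ge0$.

The case $k=1$ is the model of Kosterlitz, Thouless, and Jones \cite{KTJ}. Its limiting free energy $F(\beta)$ equals $\beta^2$ for $\beta\le\frac12$ and $2\beta-\frac12\log(2\beta)-\frac34$ for $\beta\ge\frac12$. Baik and Lee \cite[Theorems 1.1 and 1.2]{BL} found the fluctuations for fixed $\beta\ne\frac12$. If $\beta<\frac12$, then $N(F_N-F(\beta))$ has a Gaussian limit with variance
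\beq
\alpha(\beta)=-\tfrac12\log(1-4\beta^2)+\beta^2(w_2-2)+2\beta^4(W_4-3).
\eeq
If $\beta>\frac12$, then $(\beta-\frac12)^{-1}N^{2/3}(F_N-F(\beta))$ converges to the GOE Tracy--Widom law. The window $\beta-\frac12=O(N^{-1/3}\sqrt{\log N})$ was later analyzed by Landon \cite{Lan} for the Gaussian orthogonal ensemble (GOE), and by Johnstone, Klochkov, Onatski, and Pavlyshyn \cite{JKOP} for disorder with vanishing third moment. In this window the limit is a combination of independent Gaussian and Tracy--Widom variables. See \cite{CL} for a survey.

For $k>1$ the model is a system of $k$ spherical models with constrained overlaps \cite{PT,Ko}, and $Z_N$ is a spherical (Harish-Chandra--Itzykson--Zuber) integral of rank $k$. The leading order of $\log Z_N$ is known for all $k$. After the rank one result of \cite{GM}, it was obtained by Guionnet and Husson \cite{GH} for fixed $k$, by Husson and Ko \cite{HK} for $k=o(N)$, and by Matytsin \cite{Mat} and Guionnet and Zeitouni \cite{GZ} for $k$ proportional to $N$. The finer results that we know of concern high temperature: see \cite{OMH} for fixed rank, and \cite{GN} for unitary integrals at small coupling.

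\bigskip

We determine the fluctuations for all $k$ and all temperatures. Let $\xi_1>\xi_2>\cdots$ be the GOE Airy point process, so that $\xi_1$ has the GOE Tracy--Widom law. Put
\beq
Y_k=k^{-2/3}\sum_{j=1}^k(\xi_j-\E\xi_j)\quad(k<\infty),
\qquad Y_\infty\sim\caN\Big(0,\frac{2}{\pi^2}\Big(\frac{3\pi}2\Big)^{4/3}\Big).
\eeq

\begin{thm}\label{thm:main}
Suppose that $k=o(N)$ and $k\to k_\infty\in\{1,2,\dots,\infty\}$. Let $\beta=\beta_N$ be any sequence in a compact subset of $(0,\infty)$, and set
\[
\beta_*=\min\Big\{\beta,\ \frac{1-(k/N)^{1/3}}2\Big\},\qquad
u_N=k\sqrt{\alpha(\beta_*)},\qquad v_N=\big(\beta-\tfrac12\big)_+k^{2/3}N^{1/3}.
\]
Let $X$ be a standard Gaussian variable independent of $Y_{k_\infty}$. For every $p\ge1$, the $L^p$-Wasserstein distance between the laws of
\[
\frac{\log Z_N-\E\log Z_N}{u_N+v_N}\qquad\text{and}\qquad \frac{u_NX+v_NY_{k_\infty}}{u_N+v_N}
\]
tends to zero. In particular, $\Var(\log Z_N)=(1+o(1))(u_N^2+v_N^2\Var Y_{k_\infty})$.
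\end{thm}

Thus $\log Z_N$ fluctuates on the scale $k$ at high temperature, $k\sqrt{\log(N/k)}$ at $\beta=\frac12$, and $k^{2/3}N^{1/3}$ at low temperature. The critical window has width $(k/N)^{1/3}\sqrt{\log(N/k)}$. Even for $k=1$ the theorem adds to \cite{BL,Lan,JKOP}: it allows an arbitrary approach to the critical temperature, has no condition on the third moment, and gives convergence of moments. For fixed $k$ and $\beta\neq\frac12$ we also compute the centering. The case $k=1$ of the next statement is the main theorem of \cite{BL}.

\begin{cor}\label{cor:fixed}
Fix $k$ and $\beta$. The following hold with convergence of all moments.
\begin{enumerate}
\item[(i)] If $\beta<\frac12$, then $N(F_N-kF(\beta))\Rightarrow\caN(f_k,k^2\alpha(\beta))$, where
\[
f_k=\tfrac14k^2\log(1-4\beta^2)+k\beta^2(w_2-2)+2k\beta^4(W_4-3).
\]
\item[(ii)] If $\beta>\frac12$, then $(\beta-\frac12)^{-1}N^{2/3}(F_N-kF(\beta))\Rightarrow\xi_1+\dots+\xi_k$.
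\end{enumerate}
\end{cor}

When $k$ is proportional to $N$, the distinction between high and low temperature disappears. Let $\rho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. For a function $\varphi$ put $\widehat\varphi_l=\frac1\pi\int_0^\pi\varphi(2\cos t)\cos(lt)\dd t$ and
\beq
V_0(\varphi)=2\sum_{l\ge1}l\,\widehat\varphi_l^{\,2},\qquad
V(\varphi)=V_0(\varphi)+(w_2-2)\widehat\varphi_1^{\,2}+2(W_4-3)\widehat\varphi_2^{\,2}.
\eeq

\begin{thm}\label{thm:ext}
Suppose that $k/N\to\nu\in(0,1)$ and $\beta_N\to\beta\in(0,\infty)$. There is a unique $\zeta$ with $\im\zeta>0$ such that
\beq\label{gap}
\int\frac{\rho(x)\dd x}{|x-\zeta|}=2\beta,\qquad \int\frac{x-\re\zeta}{|x-\zeta|}\rho(x)\dd x=2\nu-1 .
\eeq
Let $\varphi$ be an antiderivative of
\beq\label{profile}
\fn(x)=\frac12+\frac1{4\beta}\int\frac{|x-\zeta|-|y-\zeta|}{x-y}\,\frac{\rho(y)\dd y}{|y-\zeta|}.
\eeq
Then $V(\varphi)>0$, and $F_N-\E F_N\Rightarrow\caN(0,\beta^2V(\varphi))$ with convergence of all moments.
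\end{thm}

The equations \eqref{gap} have the form of the gap and number equations of superconductivity \cite{BCS}. The remaining case $N-k=o(N)$ reduces to Theorem \ref{thm:main}, because $\log Z_N$ equals $\beta\sqrt N\Tr J$ plus the log-partition function of $-J$ with $N-k$ components. The first term vanishes if $w_2=0$, and otherwise it is asymptotically Gaussian and dominates.

We do not compute $\E\log Z_N$ to the precision of the fluctuations, except in Corollary \ref{cor:fixed}. We also do not treat constraint matrices other than $I_k$, or try to weaken the moment assumptions.

\bigskip

The proof in \cite{BL} is a steepest-descent analysis of a single contour integral. For general $k$ the corresponding integral has dimension $k(k+1)/2$. We avoid it by studying the gradient of $\log Z_N$ instead. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $M=J/\sqrt N$, and let $P$ be a uniformly distributed orthogonal projection of rank $k$ in $\R^N$. Then
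\beq\label{deff}
\log Z_N=f(\lambda),\qquad f(\lambda):=\log\E_P\exp\Big(\beta N\sum_i\lambda_iP_{ii}\Big).
\eeq
Write $\langle\cdot\rangle$ for the associated Gibbs average, and put $n_i=\langle P_{ii}\rangle$ and $p_i=\langle P_{ii}^2\rangle$. We call the $n_i$ occupation numbers. They satisfy $\partial_if=\beta Nn_i$ and $\sum_in_i=k$.

\begin{lem}\label{lem:key}
For $i\ne j$ we have $n_i-n_j=2\beta N(\lambda_i-\lambda_j)\langle P_{ij}^2\rangle$. In particular $n_1\ge\dots\ge n_N$. If the $\lambda_i$ are distinct, then
\beq\label{key}
2\beta(n_i-p_i)=\frac1N\sum_{j\ne i}\frac{n_i-n_j}{\lambda_i-\lambda_j}.
\eeq
\end{lem}

Equation \eqref{key} is a form of Muirhead's system \cite{Mui} for the confluent hypergeometric function of a matrix argument. We solve it asymptotically when the eigenvalues are rigid. Since the $n_i$ are monotone, summation by parts writes the fluctuation of $f$ as a positive combination of partial sums of eigenvalues. Leading order information on the $n_i$ is therefore enough to identify it. What remains are central limit theorems for linear statistics, in the spirit of \cite{BPZ,LSX}. We need them at all scales, and prove them by Johansson's method \cite{Joh}, the optimal local law of Bourgade, Mody, and Pain \cite{BMP}, and an interpolation as in \cite{LP}.

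Section \ref{sec:general} states general results under a rigidity condition, and Section \ref{sec:wigner} deduces the theorems above. Section \ref{sec:equation} contains the proof of Lemma \ref{lem:key} and a priori bounds. Sections \ref{sec:high} and \ref{sec:low} treat $k=o(N)$, and Section \ref{sec:ext} treats $k$ proportional to $N$. The random matrix estimates are proved in the Appendix.

\begin{rem}[Notation]
The constants $C,c>0$ do not depend on $N$, $k$, or the position of $\beta$ in its compact set. We write $a\lesssim b$ for $a\le Cb$, $a\asymp b$ for $a\lesssim b\lesssim a$, and $a\lesssim_Ab$ for $a\le CA^Cb$. The symbol $\Rightarrow$ stands for convergence in law and $\|\cdot\|_p$ for the $L^p$ norm over the disorder. Constants in $L^p$ bounds may depend on $p$.
\end{rem}

\section{General results}\label{sec:general}

\subsection{Definitions and conditions}

Let $g(z)=\int\rho(x)(z-x)^{-1}\dd x$, so that $g+1/g=z$ and $|g|\le1$. For $0\le s\le N$ define $\gamma(s)\in[-2,2]$ by $N\int_{\gamma(s)}^2\rho=s$. Put $\gamma_j=\int_{j-1}^j\gamma(s)\dd s$ and $\kappa_s=(s/N)^{2/3}$. Then
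\beq\label{quantile}
2-\gamma(s)\asymp\kappa_s,\qquad \gamma(s)-\gamma(s')\gtrsim\frac{s'-s}{N\sqrt{\kappa_{s'}}}\quad(s<s').
\eeq
Each spacing $\gamma(j-1)-\gamma(j)$ is $O(N^{-2/3})$ and is comparable to the next one. For a random vector $\lambda_1\ge\dots\ge\lambda_N$ set
\[
h_j=\lambda_j-\gamma_j,\qquad S_j=h_1+\dots+h_j,\qquad A=1+N^{2/3}\max_j|h_j| .
\]

\begin{cond}[Rigidity]\label{cond}
For every $p$, we have $\|A\|_p\lesssim1$ and $\|S_j-S_i\|_p\lesssim\kappa_{j-i}$ for $0\le i<j\le N$.
\end{cond}

We use the abbreviations
\beq
\theta=2\beta,\qquad\tau=\theta-1,\qquad q=\tau_+/\theta,\qquad \nu=k/N,\qquad b=\tau_++\nu^{1/3},
\eeq
where $\tau_\pm=\max(\pm\tau,0)$. When $k=o(N)$ we also put
\beq
\theta_*=2\beta_*,\qquad z_*=\theta_*+\theta_*^{-1},\qquad \ell=-2\log(1-\theta_*^2).
\eeq
Note that $z_*-2\asymp\tau_-^2+\kappa_k$ and $0\le\theta-\theta_*\le b$. Let $\varphi_*(x)=-\log(z_*-x)$ for $x\le2$, extended to a $C^1$ function that is affine on $[2,\infty)$.

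\subsection{Linearization of the free energy}

\begin{thm}[Sublinear rank]\label{thm:lin}
Assume Condition \ref{cond}. If $k=o(N)$ and $\beta$ stays in a compact subset of $(0,\infty)$, then for every $p$,
\beq\label{lin}
\Big\|f(\lambda)-f(\gamma)-\big(\beta-\tfrac12\big)_+NS_k-\frac k2\sum_j\big(\varphi_*(\lambda_j)-\varphi_*(\gamma_j)\big)\Big\|_p
=o\big(k\sqrt\ell+\tau_+N\kappa_k\big).
\eeq
\end{thm}

\begin{thm}[Proportional rank]\label{thm:linext}
Assume Condition \ref{cond}, and let $k$, $\beta_N$, and $\varphi$ be as in Theorem \ref{thm:ext}. Then for every $p$,
\beq\label{linext}
\Big\|f(\lambda)-f(\gamma)-\beta_N N\sum_j\big(\varphi(\lambda_j)-\varphi(\gamma_j)\big)\Big\|_p=o(N),
\eeq
and the sum in \eqref{linext} is bounded in $L^p$.
\end{thm}

We will use the Helffer--Sj\"ostrand formula in the following form. Suppose that $\chi$ is supported in a bounded interval $I$ and $|\chi^{(l)}|\le C_lr^{-l}$ for all $l\ge0$. Then for any fixed $l\ge1$,
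\beq\label{HS}
\chi(x)=\int\frac{\omega(z)}{z-x}\dd^2z,\qquad
\operatorname{supp}\omega\subset I\times[-r,r],\qquad |\omega(z)|\lesssim r^{-1}\big(|\im z|/r\big)^l .
\eeq

\section{Wigner matrices}\label{sec:wigner}

Here $\lambda$ is the spectrum of $M=J/\sqrt N$, and $L_\chi=\sum_j\chi(\lambda_j)-N\int\chi\rho$. If $\chi$ is fixed and analytic near $[-2,2]$, then $L_\chi$ converges in law to a Gaussian variable with variance $V(\chi)$ and mean
\beq\label{mean}
\tfrac14\big(\chi(2)+\chi(-2)\big)-\tfrac12\widehat\chi_0+(w_2-2)\widehat\chi_2+(W_4-3)\widehat\chi_4 ;
\eeq
see \cite{BY} and \cite[Section 3.1]{BL}. For $l\ge1$ the $l$-th coefficient of $\varphi_*$ is $\theta_*^l/l$. Hence $V_0(\varphi_*)=\ell$ and $V(\varphi_*)=4\alpha(\beta_*)\asymp\ell$. The next two propositions are proved in the Appendix.

\begin{prop}\label{prop:rigid}
The eigenvalues of $M$ satisfy Condition \ref{cond}.
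\end{prop}

\begin{prop}\label{prop:clt}
In the setting of Theorem \ref{thm:main}, $X_N=(L_{\varphi_*}-\E L_{\varphi_*})/\sqrt{4\alpha(\beta_*)}\Rightarrow X$. If $\theta_*\to1$, then $\big(X_N,(S_k-\E S_k)/\kappa_k\big)\Rightarrow(X,Y_{k_\infty})$. For fixed $k$, $(N^{2/3}(\lambda_j-2))_{j\le k}\Rightarrow(\xi_j)_{j\le k}$. In each case all moments converge.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:ext}]
By Theorem \ref{thm:lin},
\[
\log Z_N-\E\log Z_N=u_NX_N+v_N(S_k-\E S_k)/\kappa_k+o(u_N+v_N)\quad\text{in }L^p .
\]
Pass to a subsequence along which $\theta_*$ and $u_N/(u_N+v_N)$ converge. If the limit of $\theta_*$ is less than $1$, then $v_N=0$ for large $N$. In either case Theorem \ref{thm:main} follows from Proposition \ref{prop:clt}.

We show in Section \ref{sec:ext} that $\zeta$ exists and is unique, and that $\fn$ is bounded, strictly increasing, and analytic on $\R$. Thus $\varphi$ is not a polynomial, and $V(\varphi)\ge2\sum_{l\ge3}l\widehat\varphi_l^{\,2}>0$. Theorem \ref{thm:ext} now follows from Theorem \ref{thm:linext} and the central limit theorem for $L_\varphi$.
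\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
By Theorem \ref{thm:main} it suffices to prove convergence in law.

(i) Let $r_i=1/(\theta(z_*-\lambda_i))$. With probability tending to one we have $r_i\asymp1$, $\sum r_i=N+o(\sqrt N)$, and $N^{-1}\sum r_i^2=(1-\theta^2)^{-1}+o(1)$. Let $x_i$ be independent standard Gaussian vectors in $\R^k$. Denote by $\pi_r$ and $\pi_1$ the densities of $\sum r_ix_ix_i^T$ and $\sum x_ix_i^T$ at $NI_k$. Conditioning the Gaussian likelihood ratio on $\sum x_ix_i^T=NI_k$ gives
\[
\pi_r/\pi_1=Z_N\,e^{-kN\theta^2/2}\prod_ir_i^{-k/2}.
\]
The characteristic function $\prod_i\det(1-2\ii r_iT)^{-1/2}$ has modulus at most $(1+c\Tr T^2)^{-N/4}$. So the local central limit theorem holds in dimension $k(k+1)/2$, and $\pi_r/\pi_1\to(1-\theta^2)^{k(k+1)/4}$. Since $\int\log(\theta(z_*-x))\rho(x)\dd x=\theta^2/2$, we get
\[
\log Z_N=kN\beta^2+\tfrac k2L_{\varphi_*}+\tfrac14k(k+1)\log(1-\theta^2)+o(1)
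\]
in probability. Now use \eqref{mean}.

(ii) For $k=1$, the proof of \cite[Theorem 2.11]{BL} gives $f(\lambda)=NF(\beta)+(\beta-\frac12)N(\lambda_1-2)+O(N^{C\epsilon})$ for small $\epsilon>0$ and every $\lambda$ with $|h_j|\le N^{-2/3+\epsilon}\min(j,N+1-j)^{-1/3}$. Let $\lambda^\flat$ be obtained from $\gamma$ by replacing its first $k$ entries by $2$. By interlacing, every compression of $\operatorname{diag}(\lambda^\flat)$ to a subspace of codimension less than $k$ has top eigenvalue $2$ and satisfies this rigidity bound in its own dimension. The bound survives a rescaling by $1+O(N^{-1})$. Integrating out the $k$ orthogonal components of $\sigma$ one at a time therefore gives $f(\lambda^\flat)=kNF(\beta)+O(N^{C\epsilon})$. Theorem \ref{thm:lin}, applied to $\lambda$ and to $\lambda^\flat$, now yields
\[
\log Z_N=kNF(\beta)+(\beta-\tfrac12)N\sum_{j\le k}(\lambda_j-2)+o(N^{1/3})
\]
in probability, since the sums involving $\varphi_*$ are $O(\log N)$; see \eqref{Lbound}.
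\end{proof}

\section{The equation for the occupation numbers}\label{sec:equation}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $D$ be the derivative along rotations of the $(i,j)$ coordinate plane. Then $DP_{ii}=-DP_{jj}=2P_{ij}$ and $DP_{ij}=P_{jj}-P_{ii}$. By invariance, $\E_PD\big(P_{ij}e^{\beta N\sum_l\lambda_lP_{ll}}\big)=0$, which is the first identity. Equation \eqref{key} follows because $P^2=P$ gives $P_{ii}-P_{ii}^2=\sum_{j\ne i}P_{ij}^2$.
\end{proof}

For $i<j$, exchanging the coordinates $i$ and $j$ shows that the Gibbs weight of $P_{jj}-P_{ii}=y$ is $e^{-\beta N(\lambda_i-\lambda_j)y}$ times that of $-y$. Hence
\beq\label{swap}
\big\langle(P_{jj}-P_{ii})_+^2\big\rangle\lesssim\big(N(\lambda_i-\lambda_j)\big)^{-2}.
\eeq

The rest of this section is deterministic. For $A\ge1$, let $\caS(A)$ be the set of nonincreasing vectors $\lambda$ with $\max_j|h_j|\le AN^{-2/3}$. For $0\le t<1$, let $\caS(A,t)$ be the subset on which $\lambda_i-\lambda_j\ge(1-t)(\gamma_i-\gamma_j)$ for all $i<j$. Define
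\[
G_1(z)=\sum_i\frac{n_i}{z-\lambda_i},\qquad G_2(z)=\sum_i\frac{p_i}{z-\lambda_i}.
\]

\begin{lem}\label{lem:G}
Let $\kappa\ge C_0AN^{-2/3}$, where $C_0$ is a large constant.
\begin{enumerate}
\item[(i)] If $\lambda\in\caS(A)$ and $z=2+\kappa$, then
\[
\big(1/g(z)-\theta-CAN^{-1/3}\big)G_1(z)+\theta G_2(z)\le k .
\]
\item[(ii)] Let $\lambda\in\caS(A,t)$. Suppose either that $z=2+\kappa$ and $\eta=\kappa$, or that $|z-2|\lesssim\kappa$ and $0<\eta=|\im z|\le\kappa$. Then
\[
\big|(1/g(z)-\theta)G_1(z)+\theta G_2(z)-k\big|\lesssim\Big(\frac\kappa\eta\Big)^3\frac{AN^{-1/3}}{1-t}\,G_1(2+\kappa).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By continuity we may assume that the $\lambda_i$ are distinct. Put
\[
\psi_i=\frac1{z-\lambda_i},\qquad g_N=\frac1N\sum_i\psi_i,\qquad e_i=\frac1N\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}-\frac{\lambda_i}2 .
\]
Multiply \eqref{key} by $\psi_i$ and sum over $i$. The right side becomes $N^{-1}\sum_{i\ne j}n_i(\psi_i+\psi_j)/(\lambda_i-\lambda_j)$. Using $\psi_i-\psi_j=(\lambda_i-\lambda_j)\psi_i\psi_j$ and $\lambda_i\psi_i=z\psi_i-1$, we obtain
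\beq\label{exact}
(z-g_N-\theta)G_1+\theta G_2-k=-2\sum_in_i\psi_ie_i-\frac1N\sum_in_i\psi_i^2 .
\eeq

We claim that $E_m=\sum_{i\le m}e_i$ satisfies
\beq\label{Em}
E_m\ge-CAmN^{-1/3}\ \text{ on }\caS(A),\qquad |E_m|\lesssim\frac{AmN^{-1/3}}{1-t}\ \text{ on }\caS(A,t).
\eeq
Write $u=\gamma(s)-\gamma(s')$ and $u'=\lambda_{\lceil s\rceil}-\lambda_{\lceil s'\rceil}$. The principal value of $\int\rho(y)(x-y)^{-1}\dd y$ is $x/2$ on $[-2,2]$. By antisymmetry,
\[
E_m=\frac1N\int_0^m\int_m^N\Big(\frac1{u'}-\frac1u\Big)\dd s'\dd s-\frac{S_m}2 .
\]
We have $|S_m|\le AmN^{-2/3}$ and $|u'-u|\le\epsilon:=CAN^{-2/3}$. So the integrand is at least $-\min(u^{-1},\epsilon u^{-2})$. On $\caS(A,t)$ we also have $u'\gtrsim(1-t)u$, so its modulus is at most $C\min(u^{-1},\epsilon u^{-2})/(1-t)$. Bound the minimum by $\epsilon^{1/2}u^{-3/2}$ for $s'\le2m$ and by $\epsilon u^{-2}$ for $s'>2m$. By \eqref{quantile}, these two regions contribute $O(m\epsilon^{1/2})$ and $O(\epsilon N^{1/3}m^{2/3})$. This proves \eqref{Em}.

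Summation by parts gives $\sum_in_i\psi_ie_i=\sum_m(n_m\psi_m-n_{m+1}\psi_{m+1})E_m$, with $n_{N+1}=0$. For $z=2+\kappa$ the differences are nonnegative, and $\sum_mm(n_m\psi_m-n_{m+1}\psi_{m+1})=G_1$. Moreover $\psi_i/N\lesssim N^{-1/3}$ and $|g_N-g|\lesssim AN^{-2/3}\kappa^{-1/2}\lesssim AN^{-1/3}$. Since $z-g=1/g$, \eqref{exact} gives (i) and the real case of (ii).

In the complex case, $|z-x|\gtrsim(\eta/\kappa)(2+\kappa-x)$ for all $x\le2+\kappa/2$. Hence $|\psi_i|$ and $|G_1|$ are at most $C\kappa/\eta$ times their values at $2+\kappa$. Likewise $|n_m\psi_m-n_{m+1}\psi_{m+1}|$ and the bound on $|g_N-g|$ grow by at most a factor $C(\kappa/\eta)^2$. This completes the proof.
\end{proof}

\begin{lem}\label{lem:apriori}
Let $\lambda\in\caS(A)$. Then
\begin{align}
G_1(2+\kappa)&\lesssim_A k/\sqrt\kappa&&\text{if }\kappa\gtrsim b^2\text{ and }\kappa\ge C_0AN^{-2/3},\label{ap0}\\
\sum_{j\le m}n_j&\lesssim_A\frac{k(b^2+\kappa_m)}{\tau_-+b+\sqrt{\kappa_m}}&&\text{for all }m,\label{ap1}\\
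p_j&\lesssim_A(k/j)^2(b^2+\kappa_j)&&\text{if }j\ge CA^2,\label{ap2}\\
\sum_jp_j&\lesssim_Akb^2.\label{ap3}
\end{align}
\end{lem}

\begin{proof}
We have $1/g(2+\kappa)\ge1+\sqrt\kappa$ and $b\ge N^{-1/3}$. So for $\sqrt\kappa\ge CAb$, Lemma \ref{lem:G}(i) gives
\beq\label{apbasic}
(\tau_-+\sqrt\kappa/2)\,G_1(2+\kappa)+\theta G_2(2+\kappa)\le k .
\eeq
Multiplying $\kappa$ by $CA^2$ changes $G_1(2+\kappa)$ by a factor $O(A^2)$ at most, which proves \eqref{ap0}. Taking $\sqrt\kappa=CAb+\sqrt{\kappa_m}$ in \eqref{apbasic} proves \eqref{ap1}, and also
\beq\label{ap4}
\sum_{j\le m}p_j\lesssim_Ak(b^2+\kappa_m).
\eeq

For \eqref{ap2}, let $i=\lceil j/2\rceil$ and $\delta=\lambda_i-\lambda_j\asymp\kappa_j$. Raise $\lambda_j$ continuously by $\delta$. After reordering, the vector stays in $\caS(CA)$ and the moving entry has index at least $i$. By \eqref{ap1} and monotonicity, its occupation number stays below $\bar n=CA^C(k/j)(b+\sqrt{\kappa_j})$. The increment of $f$ is $\log\langle e^{\beta N\delta P_{jj}}\rangle$, so this quantity is at most $\beta N\delta\bar n$. Markov's inequality gives $p_j\lesssim\bar n^2+(N\kappa_j)^{-2}$. Since $(N\kappa_j)^{-1}=\sqrt{\kappa_j}/j\le\bar n$, \eqref{ap2} follows.

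Finally, use \eqref{ap4} up to $m=CA^2Nb^3\ge k$ and \eqref{ap2} beyond it to get \eqref{ap3}.
\end{proof}

\section{High temperature and critical case}\label{sec:high}

In this section and the next, $k=o(N)$ and $\lambda$ satisfies Condition \ref{cond}. We first prove a bound that holds at all temperatures.

Let $\lambda^t=(1-t)\gamma+t\lambda$. Then $\lambda^t\in\caS(A,t)$, however small the gaps of $\lambda$ are. Let $m$ run over the powers of $2$ up to $N$, and let $I_m=\{j\le N:m\le j<2m\}$. The variable inside the norm in \eqref{lin} equals $\sum_m\int_0^1\caR_m(t)\dd t$, where
\beq\label{Rm}
\caR_m(t)=\beta N\sum_{j\in I_m}d_jh_j,\qquad
d_j=n_j(\lambda^t)-q\one_{j\le k}-\frac\nu\theta\varphi_*'(\lambda^t_j).
\eeq
Let $B_m$ be the least number such that
\[
|S_j-S_i|\le B_m\kappa_m\big((j-i)/m\big)^{1/2}\qquad(m-1\le i<j,\ j\in I_m).
\]
Condition \ref{cond} gives this bound in every $L^p$ with the exponent $\frac23$ in place of $\frac12$. By Kolmogorov's chaining argument, $\|B_m\|_p\lesssim1$.

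\begin{lem}\label{lem:young}
Suppose that a sequence $(d_j)_{j\in I_m}$ has maximum modulus and total variation at most $D$. Suppose also that $|\sum_{j\in I}d_j|\le\epsilon mD$ for every interval $I\subset I_m$, where $0<\epsilon\le1$. Then $|\sum_{j\in I_m}d_jh_j|\lesssim\epsilon^{1/4}B_m\kappa_mD$.
\end{lem}

\begin{proof}
If $\sqrt\epsilon\,m<1$, use $|d_j|\le\epsilon mD$ and $|h_j|\le B_m\kappa_mm^{-1/2}$. Otherwise cut $I_m$ into blocks of length $\lceil\sqrt\epsilon\,m\rceil$, the last one possibly shorter. By summation by parts, a block contributes at most $C\epsilon^{1/4}B_m\kappa_m$ times the sum of the variation of $d$ on it and the modulus of the average of $d$ on it. The variations add up to at most $D$. There are at most $\epsilon^{-1/2}$ full blocks, each with average at most $\sqrt\epsilon D$, and the last average is at most $D$.
\end{proof}

The sequence $d$ in \eqref{Rm} is a combination of three nonnegative nonincreasing sequences. By \eqref{ap1}, \eqref{ap3}, and $mn_m^2\le\sum_jp_j$,
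\beq\label{sizes}
n_m\lesssim_A\min\Big\{b\sqrt{\frac km},\ \frac km(b+\sqrt{\kappa_m})\Big\},\qquad
\nu\varphi_*'(\lambda_m^t)\lesssim_A\frac{\nu}{\tau_-^2+\kappa_k+\kappa_m}.
\eeq
Put $m_*=Nb^3\ge k$ and $s_N=N\kappa_kb=k+\tau_+N\kappa_k$. Lemma \ref{lem:young} with $\epsilon=1$ gives
\beq\label{near}
|\caR_m(t)|\lesssim_A B_m\times
\begin{cases}
s_N(m/k)^{1/6},&m\le k,\\
s_N(k/m)^{1/3},&k<m\le m_*,\\
k,&m>m_*.
\end{cases}
\eeq
The last bound is not summable over $m$, and we now improve it.

\begin{lem}\label{lem:far}
For $m>m_*$ we have $|\caR_m(t)|\lesssim_AB_m\,k\,\epsilon^{1/16}$, where $\epsilon=(m_*/m)^{1/3}/(1-t)$.
\end{lem}

\begin{proof}
By \eqref{near} we may assume that $\epsilon$ is small and $m\ge CA^2$. Write $\kappa=\kappa_m$, so that $\epsilon=b/((1-t)\sqrt\kappa)$. Let $|z-2|\asymp\kappa$ and $0<\eta=|\im z|\le\kappa$. Apply Lemma \ref{lem:G}(ii) to $\lambda^t$, using \eqref{ap0}, the bound $|G_2|\lesssim_Akb^2/\eta$ from \eqref{ap3}, and $|\theta-\theta_*|\le b$. The result is
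\[
\big|(1/g-\theta_*)G_1(z)-k\big|\lesssim_Ak\epsilon(\kappa/\eta)^3 .
\]
Since $|1/g|\ge1\ge\theta_*$ and $(1/g-1)^2=(z-2)/g$, we have $|1/g-\theta_*|\ge\frac12|1/g-1|\gtrsim\sqrt\kappa$. On the other hand,
\[
\int\frac{\varphi_*'(x)}{z-x}\rho(x)\dd x=\frac{g(z)-\theta_*}{z_*-z}=\frac{\theta_*}{1/g(z)-\theta_*}.
\]
The derivative of $\varphi_*'(x)/(z-x)$ is at most $CA^C(\kappa/\eta)^2\kappa^{-1}(|2-x|+N^{-2/3})^{-2}$ for $x\le2+AN^{-2/3}$. Replacing $\rho$ by the empirical measure of $\lambda^t$ therefore changes the integral by at most $CA^C(\kappa/\eta)^2N^{-1/3}/\kappa$. With $d_j'=d_j+q\one_{j\le k}$, we conclude that
\beq\label{dstielt}
\Big|\sum_j\frac{d_j'}{z-\lambda_j^t}\Big|\lesssim_A\frac{k\epsilon}{\sqrt\kappa}\Big(\frac\kappa\eta\Big)^3 .
\eeq

Let $I\subset I_m$ be an interval, and note that $d'=d$ on $I$. Put $\delta=\epsilon^{1/4}$. Let $\chi$ equal $1$ on the convex hull of $\{\lambda_j^t:j\in I\}$ and decrease smoothly to $0$ within distance $\delta\kappa$. By \eqref{HS} with $r=\delta\kappa$ and $l=3$, and by \eqref{dstielt},
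\[
\Big|\sum_jd_j'\chi(\lambda_j^t)\Big|\lesssim_A\delta^{-3}\epsilon\,k\sqrt\kappa=\delta k\sqrt\kappa .
\]
At most $Cm(\delta+Am^{-2/3})\lesssim_A\delta m$ indices outside $I$ contribute to this sum. They satisfy $j\asymp m$, so $|d'_j|\lesssim_Ak\sqrt\kappa/m$ by \eqref{sizes}. Hence $|\sum_{j\in I}d_j|\lesssim_A\delta k\sqrt\kappa$. Apply Lemma \ref{lem:young} with $\delta$ in place of $\epsilon$ and $D=CA^Ck\sqrt\kappa/m$, and use $N\kappa^{3/2}=m$.
\end{proof}

Since $(1-t)^{-1/16}$ is integrable, H\"older's inequality gives, for every $K\ge1$,
\beq\label{tails}
\sum_{m\notin[k/K,\,Kk]}\int_0^1\|\caR_m(t)\|_p\dd t\lesssim K^{-1/48}s_N,\qquad
\sum_m\int_0^1\|\caR_m(t)\|_p\dd t\lesssim s_N .
\eeq
Here we used $s_N=k(m_*/k)^{1/3}$, which implies $k(m_*/m)^{1/48}\le s_N(k/m)^{1/48}$.

\begin{proof}[Proof of Theorem \ref{thm:lin} when $\tau_+=O(\nu^{1/3})$]
In this case $s_N\asymp k$. Passing to a subsequence, we may assume that $\tau$ converges. If $\tau\to0$, then $\ell\to\infty$, and the second bound in \eqref{tails} proves the theorem.

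Otherwise $\tau_-\asymp1$ and $q=0$. Fix $K$ and let $k/K\le m\le Kk$. By \eqref{ap1} and \eqref{sizes}, both $n_m$ and $\nu\varphi_*'(\lambda^t_m)$ are at most $C_KA^C\nu^{2/3}$. Lemma \ref{lem:young} gives $\|\caR_m(t)\|_p\le C_Kk\nu^{1/3}=o(k)$. Now let $K\to\infty$ in the first bound in \eqref{tails}.
\end{proof}

\section{Low temperature case}\label{sec:low}

By passing to subsequences, it remains to prove Theorem \ref{thm:lin} when $\tau/\nu^{1/3}\to\infty$. We assume this, so that $b\asymp\tau\asymp q$. The point is that each of the top $k$ eigenvectors has occupation number close to $q$, and the next ones are nearly empty.

\begin{lem}\label{lem:step}
Fix $A$, $K$, and $t<1$. Uniformly in $\lambda\in\caS(A,t)$,
\[
\sum_{j\le Kk}(n_j-q\one_{j\le k})^2=o(k\tau^2).
\]
\end{lem}

\begin{proof}
Constants in this proof may depend on $A$ and $t$. Choose an integer $m$ with $m/k\to\infty$ and $m=o(N\tau^3)$. Then $\kappa_m=o(\tau^2)$, and $\sum_{j\le m}n_j\lesssim k\tau$ by \eqref{ap1}.

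\emph{Step 1: the sum of the $p_j$.} Take $z=\theta+1/\theta=2+\tau^2/\theta$, so that $1/g(z)=\theta$. Lemma \ref{lem:G}(ii) and \eqref{ap0} give $\theta G_2(z)=k(1+o(1))$. By \eqref{ap2}, the indices $j>m$ contribute $O(k^2/m)=o(k)$ to $G_2(z)$. For $j\le m$ we have $z-\lambda_j=(1+o(1))\tau^2/\theta$. Therefore
\beq\label{step1}
\sum_{j\le m}p_j=kq^2(1+o(1)).
\eeq

\emph{Step 2: only the first $k$ indices contribute.} The top left $m\times m$ corner of $P$ has rank at most $k$. Let $T$ be the index set of its $k$ largest diagonal entries. The Eckart--Young theorem, applied to the diagonal part of the corner, gives $\sum_{j\le m,\,j\notin T}P_{jj}^2\le2\sum_{i<j\le m}P_{ij}^2$. Pair the indices $j>k$ in $T$ with the indices $i\le k$ outside $T$, and use $P_{jj}\le P_{ii}+(P_{jj}-P_{ii})_+$. This yields
\[
\sum_{k<j\le m}P_{jj}^2\le4\sum_{i<j\le m}P_{ij}^2+2\sum_{i\le k<j\le m}(P_{jj}-P_{ii})_+^2 .
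\]
By \eqref{swap} and \eqref{quantile}, the Gibbs average of the last sum is at most $C\kappa_m\sum_{i\le k<j}(j-i)^{-2}\lesssim k\kappa_m$. By Lemma \ref{lem:key} and \eqref{quantile},
\[
\sum_{i<j\le m}\langle P_{ij}^2\rangle=\sum_{l<m}\frac{n_l-n_{l+1}}{\theta N}\sum_{i\le l<j\le m}\frac1{\lambda_i-\lambda_j}
\lesssim\sqrt{\kappa_m}\sum_{l<m}l(n_l-n_{l+1})\lesssim k\tau\sqrt{\kappa_m}.
\]
Consequently
\beq\label{step2}
\sum_{k<j\le m}n_j^2\le\sum_{k<j\le m}p_j=o(k\tau^2).
\eeq

\emph{Step 3: a lower bound on the $n_i$.} Every term on the right side of \eqref{key} is nonnegative. For $i\le k$ we keep only those with $j>m$. Since $g(2)=1$ and $n_j\lesssim(k/j)(\tau+\sqrt{\kappa_j})$,
\[
\frac1N\sum_{j>m}\frac1{\lambda_i-\lambda_j}\ge1-C\sqrt{\kappa_m}=1-o(\tau),\qquad
\frac1N\sum_{j>m}\frac{n_j}{\lambda_i-\lambda_j}\lesssim\frac{\nu\tau}{\kappa_m}=o(\tau^2).
\]
Thus $\theta(n_i-p_i)\ge(1-o(\tau))n_i-o(\tau^2)$. Summing over $i\le k$ gives $q\sum_{i\le k}n_i\ge\sum_{i\le k}p_i-o(k\tau^2)$. Hence
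\[
\sum_{i\le k}(n_i-q)^2\le\sum_{i\le k}(p_i-2qn_i+q^2)\le kq^2-\sum_{i\le k}p_i+o(k\tau^2)=o(k\tau^2),
\]
by \eqref{step1} and \eqref{step2}. Together with \eqref{step2}, this proves the lemma.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:lin}]
Now $s_N\asymp\tau N\kappa_k$. By \eqref{tails}, it suffices to show that $\int_0^1\|\caR_m(t)\|_p\dd t=o(s_N)$ for fixed $K$ and $k/K\le m\le Kk$. Fix $t<1$ and $A_0$. On the event $A\le A_0$, Lemma \ref{lem:step} and the bound $\nu\varphi_*'\lesssim\nu^{1/3}=o(\tau)$ give $\sum_{j\in I_m}|d_j|=o(m\tau)$. By Lemma \ref{lem:young}, $|\caR_m(t)|\le o(s_N)B_m$ on this event. Since $A$ is tight, $\caR_m(t)/s_N\to0$ in probability. By \eqref{near} this ratio is bounded in every $L^p$, uniformly in $t$, and the claim follows.
\end{proof}

\section{Proportional case}\label{sec:ext}

In this section $\nu$ and $\theta$ denote the limits of $k/N$ and $2\beta_N$.

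\subsection{The limiting equation}

Let $U_0,U_1,\dots$ be the orthonormal polynomials of $\rho$. The operator
\[
\caK u(x)=\int\frac{u(x)-u(x')}{x-x'}\rho(x')\dd x'
\]
satisfies $\caK U_0=0$ and $\caK U_l=U_{l-1}$. It therefore extends to $L^2(\rho)$ as the backward shift, and $\caK+\caK^*$ is multiplication by $x$.

\begin{lem}\label{lem:limit}
The equations \eqref{gap} have a unique solution with $\im\zeta>0$. The function $\fn$ is analytic and strictly increasing on $\R$, with values in $(0,1)$. Up to null sets, it is the only bounded nondecreasing function $u$ on $[-2,2]$ such that
\beq\label{limiteq}
\theta u(1-u)=\caK u,\qquad\int u\rho=\nu .
\eeq
\end{lem}

\begin{proof}
Write $\zeta=\mu+\ii\sqrt s$ and $\Omega(\mu,s)=\int|x-\zeta|\rho(x)\dd x+(2\nu-1)\mu$. This function is strictly convex and coercive in $\mu$, and its minimizer is characterized by the second equation in \eqref{gap}. The minimum is strictly concave in $s$, with continuous derivative $\frac12\int|x-\zeta|^{-1}\rho(x)\dd x$. The derivative tends to $0$ as $s\to\infty$. It tends to $\infty$ as $s\to0$, because the minimizer tends to a point of $(-2,2)$. This proves the first claim.

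Substitute $x=\mu+\sqrt s\sinh t$, so that $|x-\zeta|=\sqrt s\cosh t$. Let $\pi$ be the measure $\rho(x)\dd x/|x-\zeta|$ in the variable $t$; its mass is $\theta$. Then $y:=\theta(2\fn-1)$ is given by
\[
y(t)=\int\tanh\tfrac{t+t'}2\,\pi(\mathrm dt'),
\]
which shows the stated properties of $\fn$. The addition formulas, followed by symmetrization in $t'$ and $t''$, give
\[
2\caK y=\iint\frac{\cosh t'\ \pi(\mathrm dt')\pi(\mathrm dt'')}{\cosh\frac{t+t'}2\cosh\frac{t+t''}2\cosh\frac{t'+t''}2}
=\iint\frac{\cosh\frac{t'-t''}2\ \pi(\mathrm dt')\pi(\mathrm dt'')}{\cosh\frac{t+t'}2\cosh\frac{t+t''}2}=\theta^2-y^2 .
\]
Symmetrization also gives $\int y\rho=\frac{\sqrt s}2\iint(\sinh t+\sinh t')\pi(\mathrm dt)\pi(\mathrm dt')=\theta(2\nu-1)$. These two identities are \eqref{limiteq} for $\fn$.

Let $u$ be another solution. Put $v=u-\fn$ and $a(x)=\theta(u+\fn-1)+x/2$. Subtracting the two equations gives $av=\frac12(\caK^*-\caK)v$. Therefore $\int av^2\rho=0$, and
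\[
\int xav^2\rho=\tfrac12\big(\|\caK^*v\|^2-\|\caK v\|^2\big)=\tfrac12\Big(\int v\rho\Big)^2=0 .
\]
Since $a$ is strictly increasing, there is $x_0$ with $(x-x_0)a(x)>0$ for almost every $x\in[-2,2]$. As $\int(x-x_0)av^2\rho=0$, we get $v=0$.
\end{proof}

\subsection{Convergence of the occupation numbers}

\begin{lem}\label{lem:conv}
Fix $A$ and $t<1$. Uniformly in $\lambda\in\caS(A,t)$, we have $N^{-1}\sum_j|n_j-\fn(\lambda_j)|\to0$.
\end{lem}

\begin{proof}
Take any sequence of vectors $\lambda\in\caS(A,t)$. Under the Gibbs measure, define the random function $\fp_N(x)=P_{jj}$ for $\gamma(j)<x\le\gamma(j-1)$. Let $\fp_N^*$ be its nondecreasing rearrangement with respect to $\rho$. Counting inversions in each level set gives
\[
\|\fp_N-\fp_N^*\|_{L^1(\rho)}^2\le\frac4{N^2}\sum_{i<j}(P_{jj}-P_{ii})_+ .
\]
By \eqref{swap}, the Gibbs average of the right side tends to zero. The nondecreasing functions with values in $[0,1]$ form a compact subset of $L^2(\rho)$. So along a subsequence, $\fp_N$ converges in law in $L^2(\rho)$ to a random element $\fp$ of this set, and $\int\fp\rho=\nu$.

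For real $z>2$ let
\[
\Xi_z(\fp)=\int\frac{(1/g(z)-\theta)\fp(x)+\theta\fp(x)^2}{z-x}\rho(x)\dd x-\nu
=\int\frac{\caK\fp-\theta\fp(1-\fp)}{z-x}\rho(x)\dd x .
\]
The second equality follows from $(z-x)^{-1}=\sum_lg(z)^{l+1}U_l(x)$. Let $\chi$ be a polynomial. Tilting the Gibbs measure by $\exp(N^{-1}\sum_j\chi(\lambda_j)P_{jj})$ amounts to replacing $\lambda_j$ by $\lambda_j+\chi(\lambda_j)/(\beta_N N^2)$. For large $N$ the new vector lies in $\caS(A+1,\frac{1+t}2)$. Applying Lemma \ref{lem:G}(ii) to it, dividing by $N$, and passing to the limit, we find
\[
\E\Big[\Xi_z(\fp)\exp\Big(\int\chi\fp\rho\Big)\Big]=0 .
\]
By the Stone--Weierstrass theorem, these exponentials span a dense space of continuous functions on our compact set. Hence almost surely $\Xi_z(\fp)=0$ for all rational $z>2$, and so $\fp$ solves \eqref{limiteq}. By Lemma \ref{lem:limit}, $\fp=\fn$. Thus $\fp_N\to\fn$ in $L^2(\rho)$ in Gibbs probability, and the lemma follows by averaging.
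\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linext}]
Use the decomposition \eqref{Rm} with $d_j=n_j(\lambda^t)-\fn(\lambda_j^t)$. Lemma \ref{lem:young} gives $|\caR_m(t)|\lesssim NB_m\kappa_m$, so the scales $m\le\delta N$ contribute $O(\delta^{2/3}N)$ in $L^p$. For each of the boundedly many other scales and each $t<1$, Lemmas \ref{lem:conv} and \ref{lem:young} show that $\caR_m(t)/N\to0$ in probability. This proves \eqref{linext}. Lemma \ref{lem:young} with $d_j=\fn(\lambda^t_j)$ and $\epsilon=1$ bounds the sum in \eqref{linext}.
\end{proof}

\appendix
\section{Appendix}

We prove Propositions \ref{prop:rigid} and \ref{prop:clt}. Put $R(z)=(z-M)^{-1}$, $s(z)=\Tr R(z)-Ng(z)$, $\eta=|\im z|$, and
\[
\caD(x)=\#\{j:\lambda_j>x\}-N\int_x^\infty\rho,\qquad w(x)=|x-2|+N^{-2/3}.
\]
Thus $L_\chi=\int\chi'\caD$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $\p(|X|>N^\epsilon Y)\le N^{-D}$ for all $\epsilon,D>0$ and all large $N$. We use the following known results.

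\begin{itemize}
\item \emph{Rigidity and the isotropic local law} \cite{EYY,BEKYY,HKR}. Under \eqref{moments}, $\sup_x|\caD(x)|\prec1$ and $h_j\prec N^{-2/3}\min(j,N+1-j)^{-1/3}$. For deterministic unit vectors $u,v$, uniformly in $|z|\le10$ with $\eta\ge N^{-9/10}$,
\beq\label{iso}
u^T\big(R(z)-g(z)\big)v\prec\sqrt{\frac{|\im g(z)|}{N\eta}}+\frac1{N\eta}.
\eeq
\item \emph{The optimal local law for the GOE} \cite[Theorem 1.1, Remarks 1.2 and 1.3, Corollary 1.6]{BMP}. There is $\eta_0>0$ such that, for $|\re z|\le2+\eta_0$, $0<\eta\le\eta_0$, and $0\le x\le N^{2/3}$,
\beq\label{BMP}
\|s(z)\|_p\lesssim\eta^{-1},\qquad \p\big(\|M\|>2+xN^{-2/3}\big)\le Ce^{-cx^{3/4}} .
\eeq
\item \emph{The edge limit of the GOE} \cite{RRV}. For fixed $k$, $(N^{2/3}(\lambda_j-2))_{j\le k}\Rightarrow(\xi_j)_{j\le k}$.
\end{itemize}

Call $\chi$ a \emph{bump of scale $r\lesssim1$} if it is supported in an interval of length $O(r)$ and $|\chi^{(l)}|\le C_lr^{-l}$ for $l\ge0$. For the GOE, \eqref{HS} and \eqref{BMP} give
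\beq\label{bump}
\|L_\chi\|_p\lesssim1\quad\text{for every bump }\chi .
\eeq

\subsection{Comparison with the GOE}

Let $\epsilon_0>0$ be a small absolute constant. Call $\chi$ \emph{tame} if it is supported in $[-5,5]$, $\int|\chi'|\lesssim\log N$, and $|\chi^{(l)}(x)|\le C_l(N^{\epsilon_0}/w(x))^l$ for $l\ge1$. Let $M_t=\sqrt t\,M+\sqrt{1-t}\,M_0$, where $M_0$ is an independent GOE matrix, and write $\E_t$ for the expectation of a function of $M_t$.

\begin{lem}\label{lem:comp}
Let $L$ be a vector consisting of a fixed number of statistics $L_\chi$ with $\chi$ tame, each shifted by a constant of size $O(\log N)$. Let $T$ be the largest of the integrals $\int_{-2}^2|\chi(x)|(4-x^2)^{-1/2}\dd x$. If $\Phi$ is smooth and its derivatives grow at most polynomially, then
\[
\big|\E_t\Phi(L)-\E_0\Phi(L)\big|\lesssim(T+T^2)\int_0^t\E_{t'}\big(|\nabla\Phi(L)|+|\nabla^2\Phi(L)|\big)\dd t'+N^{-1/10}.
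\]
\end{lem}

\begin{proof}
Split each $\chi$ by a dyadic partition of unity in $w(x)$, and apply \eqref{HS} with $r\asymp N^{-\epsilon_0}w$ and $l$ large. Up to an error $O(N^{-10})$, we may then replace $L_\chi$ by $\int\omega(z)s(z)\dd^2z$, where $\omega$ is supported in $\eta\ge N^{-2\epsilon_0}w(\re z)$ and $\int|\omega|/\eta\le N^{C\epsilon_0}$. Write $\Psi$ for a bound of the form $N^{-1/3+C\epsilon_0}$. On this region the right side of \eqref{iso} is at most $\Psi$. By rigidity, all derivatives of $\Phi$ at $L$ are $O_\prec(1)$.

If $M_{ij}=M_{ji}$ increases by $x$, then $s(z)$ increases by $\partial_z\log\big((1-xR_{ij})^2-x^2R_{ii}R_{jj}\big)$ for $i\ne j$, and by $\partial_z\log(1-xR_{ii})$ for $i=j$. Also $\int\omega\,(g^l)'=-l\widehat\chi_l$ up to a negligible error. With Cauchy's estimate for $\partial_z$, this gives for $i\ne j$
\begin{align*}
\partial_{ij}L_\chi&=-2\int\omega R_{ij}'=O_\prec(\Psi),&
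\partial_{ij}^2L_\chi&=4\widehat\chi_2+O_\prec(\Psi),\\
\partial_{ij}^3L_\chi&=-12\int\omega\,(g^2R_{ij})'+O_\prec(\Psi^2),&
\partial_{ij}^4L_\chi&=48\widehat\chi_4+O_\prec(\Psi),\\
\partial_{ii}L_\chi&=\widehat\chi_1+O_\prec(\Psi),&
\partial_{ii}^2L_\chi&=2\widehat\chi_2+O_\prec(\Psi).
\end{align*}
Higher derivatives are $O_\prec(N^{C\epsilon_0})$. This remains true when one entry is changed by at most $N^{-1/4}$, and all derivatives have deterministic polynomial bounds. Let $c_a^{ij}$ be the $t$-derivative of the $a$-th cumulant of $(M_t)_{ij}$, so that $c_a^{ij}=O(N^{-a/2})$. The cumulant expansion \cite[Lemma 2.4]{HKR} yields
\[
\frac{\mathrm d}{\mathrm dt}\E_t\Phi(L)=\sum_{i\le j}\sum_{a=2}^4\frac{c_a^{ij}}{a!}\,\E_t\,\partial_{ij}^a\Phi(L)+O(N^{-1/2+C\epsilon_0}).
\]

For $i<j$ we have $c_2^{ij}=0$. The diagonal terms with $a=2$ and the off-diagonal terms with $a=4$ contribute at most $C(T+T^2)\E_t(|\nabla\Phi|+|\nabla^2\Phi|)+O(\Psi)$. The other diagonal terms are absorbed by the remainder.

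For $a=3$ and $i<j$, the derivative $\partial_{ij}^3\Phi(L)$ equals $O_\prec(\Psi^2)$ plus an integral of $R_{ij}(z)$ against a random measure. This measure does not depend on $i,j$ and has total variation $O_\prec(N^{C\epsilon_0})$. The vector $(c_3^{ij}\one_{j>i})_j$ has norm $O(N^{-1})$ and its $i$-th entry is zero. So \eqref{iso} gives $\sum_{i<j}c_3^{ij}R_{ij}\prec\Psi$. The terms with $a=3$ therefore contribute $O(\Psi+N^{1/2}\Psi^2)$, which is $O(N^{-1/10})$ if $\epsilon_0$ is small.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}

In this proof, step functions are cut off smoothly near $x=4$, which has a negligible effect by rigidity. For $1\le x\le N^{1/2}$, apply Lemma \ref{lem:comp} to a smooth step between $2+xN^{-2/3}$ and $2+2xN^{-2/3}$. Here $T=0$, so $\p(\lambda_1>2+2xN^{-2/3})\lesssim e^{-cx^{3/4}}+N^{-1/10}$. Together with rigidity, this gives
\beq\label{top}
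\|(\lambda_1-2)_+\|_p\lesssim N^{-2/3}.
\eeq

Let $U(E)=\int_E^\infty\caD$, which is the statistic $L_\chi$ for $\chi(x)=(x-E)_+$. We claim that
\beq\label{Uinc}
\|U(E)-U(E+r)\|_p\lesssim r\,(w(E)/r)^{1/10}\qquad(-1\le E\le2,\ 0<r\le w(E)).
\eeq
If $r\le N^{-\epsilon_0/2}w(E)$, this follows from $\caD\prec1$. Otherwise let $\chi$ be the ramp that rises from $0$ to $1$ on $[E,E+r]$, mollified at scale $N^{-\epsilon_0}w(E)$. Then $\chi$ is tame, and $L_\chi$ differs from $(U(E)-U(E+r))/r$ by $O_\prec(N^{-\epsilon_0/2})$. The function $\chi$ is a sum of three kinds of pieces:
\begin{itemize}
\item for each dyadic $r'\le r$, boundedly many bumps of scale $r'$ at the two corners, multiplied by $r'/r$;
\item for each dyadic $r'$ with $r\le r'\lesssim w(E)$, boundedly many bumps of scale $r'$;
\item a bounded function supported in $[2+N^{-2/3},\infty)$.
\end{itemize}
For the GOE, the last piece contributes $O(1)$ in $L^p$. To see this, count the eigenvalues in each dyadic interval beyond the edge by \eqref{bump}, and use H\"older's inequality with the tail bound in \eqref{BMP}. Hence $\|L_\chi\|_p\lesssim\log(2w(E)/r)$ for the GOE. Lemma \ref{lem:comp} with $\Phi(y)=y^{2p}$ and Gronwall's inequality transfer this bound to $M$. This proves \eqref{Uinc}.

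Take $r=1/(N\sqrt{w})$ in \eqref{Uinc} and use the monotonicity of the counting function. We get $\|\caD(\gamma(u))\|_p\lesssim(1+u)^{1/10}$ for $0\le u\le0.6N$. Now let $j\le N/2+2$. If $\lambda_j\le\gamma(j+u)$ or $\lambda_j>\gamma(j-u)$, then $|\caD|\ge u$ at the corresponding point. Markov's inequality, with \eqref{top} on the event $\lambda_j>2$ and rigidity for $u>\sqrt N$, gives
\beq\label{single}
\|\lambda_j-\gamma(j)\|_p\lesssim j^{1/10}\kappa_j/j=N^{-2/3}j^{-7/30}.
\eeq
The same bound holds for $-M$. Summing $p$-th powers over $j$, for large $p$, shows that $\|A\|_p\lesssim1$.

By the definition of $\gamma_i$, we have $U(\gamma(j))-S_j=\sum_i(\lambda_i-\gamma(j))_+-\sum_{i\le j}(\lambda_i-\gamma(j))$. This is a sum of at most $|\caD(\gamma(j))|$ terms, each bounded by $|\lambda_j-\gamma(j)|+|\lambda_{j+1}-\gamma(j)|$. Therefore
\beq\label{US}
\|U(\gamma(j))-S_j\|_p\lesssim N^{-2/3}\qquad(1\le j\le N/2+1).
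\eeq
For $1\le i<j\le N/2+1$, \eqref{Uinc} and \eqref{US} give
\[
\|S_j-S_i\|_p\lesssim\kappa_j\big((j-i)/j\big)^{9/10}+N^{-2/3}\lesssim\kappa_{j-i}.
\]
The case $i=0$ follows by adding $h_1$, and the lower half of the spectrum is handled by considering $-M$.\qed

\subsection{Proof of Proposition \ref{prop:clt}}

\begin{lem}\label{lem:stein}
Let $\chi=\sum_r\chi_r$, where $r$ runs over dyadic numbers in $[r_0,r_1]$, $N^{2/3}r_0\to\infty$, and $r_1\to0$. Suppose that $\chi_r$ is a bump of scale $r$ supported in $|x-2|\lesssim r$, with uniform constants, and that $V_0(\chi)\to v<\infty$. Then $L_\chi-\E L_\chi\Rightarrow\caN(0,v)$ with all moments. For fixed $k$, this holds jointly with $(N^{2/3}(\lambda_j-2))_{j\le k}\Rightarrow(\xi_j)_{j\le k}$, and the two limits are independent.
\end{lem}

\begin{proof}
Consider the GOE first. Integrating by parts in the eigenvalue density gives the loop equation
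\beq\label{loop}
\sqrt{z^2-4}\ \E[s(z)Q]=\E\Big[\Big(\frac{s(z)^2-s'(z)}N-g'(z)\Big)Q\Big]+\frac2N\E\sum_i\frac{\partial_{\lambda_i}Q}{z-\lambda_i}
\eeq
for locally Lipschitz symmetric functions $Q(\lambda)$ of polynomial growth. Let $\omega$ be the sum of the densities in \eqref{HS} for the $\chi_r$, with $l$ large, and put
\[
Y=L_\chi+\int\frac{\omega(z)g'(z)}{\sqrt{z^2-4}}\dd^2z,\qquad \psi(x)=\int\frac{\omega(z)\dd^2z}{\sqrt{z^2-4}\,(z-x)} .
\]
Then $Y-L_\chi=O(\log N)$, and $|\psi^{(a)}(x)|\lesssim(r_0+|x-2|)^{-1/2-a}$ for bounded $a$. Take $Q=Y^n\Gamma$, where $\Gamma$ is a bounded Lipschitz function of $(N^{2/3}(\lambda_j-2))_{j\le k}$. Integrating \eqref{loop} against $\omega/\sqrt{z^2-4}$ gives
\[
\E[Y^{n+1}\Gamma]=n\,\E\Big[Y^{n-1}\Gamma\,\frac2N\sum_i\psi(\lambda_i)\chi'(\lambda_i)\Big]+\E[Y^n\mathcal E].
\]
Here $\mathcal E$ collects the term with $s^2-s'$ and the derivative of $\Gamma$. By \eqref{BMP}, $\|\mathcal E\|_p\lesssim N^{-1}r_0^{-3/2}+N^{-1/3}r_0^{-1/2}\to0$.

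The function $\psi\chi'$ is a sum over dyadic $r\ge r_0$ of $r^{-3/2}$ times a bump of scale $r$; only finitely many derivatives matter in \eqref{bump}. So $\frac2N\sum_i\psi\chi'(\lambda_i)=2\int\psi\chi'\rho+o(1)$ in $L^p$. Moreover $2\int\psi\chi'\rho=V_0(\chi)$. By bilinearity it suffices to check this for the functions $(z-x)^{-1}$, whose coefficients are $g(z)^l/\sqrt{z^2-4}$. For them it follows by differentiating
\[
\int\frac{\rho(x)\dd x}{(z-x)(z'-x)}=\frac{g(z)g(z')}{1-g(z)g(z')}
\]
in $z'$. Taking $\Gamma=1$ and $n$ odd, H\"older's inequality shows that all moments of $Y$ are bounded. Hence $\E[Y^{n+1}\Gamma]=nv\,\E[Y^{n-1}\Gamma]+o(1)$ for all $n\ge0$, which proves the lemma for the GOE.

The function $\chi$ is tame, with $T\lesssim\sqrt{r_1}\to0$. Each event $\{\lambda_j>2+xN^{-2/3}\}$ can be bounded from above and below using smoothed counting functions with transition width $\delta N^{-2/3}$. These are also tame, with $T\to0$. Lemma \ref{lem:comp}, with Gronwall's inequality for the moments, transfers the result to $M$ on letting $N\to\infty$ and then $\delta\to0$.
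\end{proof}

We need the coefficients of $u_E(x)=(x-E)_+$. If $E=2\cos\vartheta$, the $l$-th one is $\frac2\pi\int_0^\vartheta(\cos t-\cos\vartheta)\cos(lt)\dd t$, and it is $O(\min(\vartheta^3,\vartheta l^{-2}))$. After division by $\vartheta^3$ it tends to $2(\sin y-y\cos y)/(\pi y^3)$ as $\vartheta\to0$ and $l\vartheta\to y$. Hence $V_0(u_E)\lesssim(2-E)^2$, and by dominated convergence
\beq\label{Vu}
\lim_{\vartheta\to0}\frac{V_0(u_E)}{\vartheta^4}=\frac8{\pi^2}\int_0^\infty\frac{(\sin y-y\cos y)^2}{y^5}\dd y=\frac2{\pi^2}.
\eeq
By \eqref{Uinc} and \eqref{US} for $\pm M$, we also have $\|U(E)\|_p\lesssim w(E)$ on $[-2,2]$. Consequently, for a $C^1$ and piecewise $C^2$ function $\chi$ that is affine on $[2,\infty)$ and has $\chi'(-\infty)=0$,
\beq\label{Lbound}
\|L_\chi\|_p+V_0(\chi)^{1/2}\lesssim\int_{-\infty}^2\min(w(x),1)\,|\chi''(x)|\dd x .
\eeq
Here we used $\chi=\text{const}+\int u_E\,\chi''(E)\dd E$, and $\|U(E)\|_p\lesssim1$ for $E\le-2$.

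\begin{proof}[Proof of Proposition \ref{prop:clt}]
The statement on the top $k$ eigenvalues follows from Lemma \ref{lem:stein} and \eqref{single}. For the rest we may assume that $\theta_*$ converges. If the limit is less than $1$, then by \eqref{Lbound} and rigidity we may replace $\varphi_*$ by a fixed function that is analytic near $[-2,2]$. The claim then follows from \cite{BY}, the moments being bounded by \eqref{Lbound}.

Suppose that $\theta_*\to1$. Then $\ell\to\infty$ and $4\alpha(\beta_*)/\ell\to1$. Split $\varphi_*'$ by a smooth dyadic partition of unity in $2-x$. Keep the scales between $r_0=\ell(z_*-2)$ and $r_1=1/\ell$, and integrate each piece from $-\infty$. By \eqref{Lbound}, the discarded part is $O(\log\ell)=o(\sqrt\ell)$, both in $L^p$ and in the seminorm $V_0^{1/2}$. Cut off the piece of scale $r$ smoothly on $[2+r,2+2r]$, so that it becomes a bump. The total effect of these cutoffs is $o(1)$, because \eqref{top} and H\"older's inequality give $\|\caD(2+r)\|_p\lesssim(N^{2/3}r)^{-1}$. After division by $\sqrt\ell$ we obtain a function to which Lemma \ref{lem:stein} applies with $v=1$. This proves the proposition for $k_\infty<\infty$.

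Finally let $k\to\infty$, and put $E=\gamma(k)=2\cos\vartheta$. Then $\vartheta^3=(1+o(1))3\pi\nu/2$, so \eqref{Vu} gives $V_0(u_E)/\kappa_k^2\to\Var Y_\infty$. By \eqref{US} we may replace $S_k$ by $U(E)$. The bilinear form of $V_0$, evaluated at $\varphi_*$ and $u_E$, equals $2\sum_l\theta_*^l(\widehat{u_E})_l=O(\kappa_k)=o(\kappa_k\sqrt\ell)$.

Mollify $u_E/\kappa_k$ at scale $\delta\kappa_k$ and cut it off beyond $2+\kappa_k$. For fixed $\delta$ the result is a bump of scale $\kappa_k$. The error tends to zero as $N\to\infty$ and then $\delta\to0$. This holds in $L^p$ by \eqref{Uinc} and \eqref{top}, and in $V_0^{1/2}$ by the dominated convergence used for \eqref{Vu}. Lemma \ref{lem:stein}, applied to linear combinations of the two test functions, shows that the pair converges to independent Gaussian variables with variances $1$ and $\Var Y_\infty$.
\end{proof}

\end{document}
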